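\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{The symbol map and the dimension spectrum\\ of $q$-deformed compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

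\begin{document}
\maketitle

\section*{Preface}

Theorem 5.3 of F.~D'Andrea's thesis \cite{DA} approximates the left regular representation of an odd-dimensional quantum sphere by a tensor product of quantum disks. Here we prove an approximation of this kind, with exponentially small error, for the $q$-deformation of every simply connected compact semisimple Lie group. The underlying estimates also give the meromorphic continuation of the zeta functions for all these groups. They further show that the dimension spectrum of the quantum orthogonal $4$-sphere is $\{1,2,3,4\}$.

\section*{Notations}

\begin{tabular}{rp{13cm}}
$\N$ & the non-negative integers.\\
$q$ & a fixed number with $0<q<1$; we put $[x]=(q^x-q^{-x})/(q-q^{-1})$.\\
$\inner{\,,\,}$ & an inner product, linear in the second variable.\\
$\overline{H},\ \overline{X}$ & the conjugate of a Hilbert space, and of an operator.\\
$\Phi(\zeta)$ & the operator $v\mapsto\Phi(\zeta\ot v)$, when $\Phi$ is defined on a tensor product.\\
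$O(x)$ & a number or an operator of norm at most $Cx$. The constant may depend on $G$, $q$ and the fixed data of a statement, but never on the variable weight $\la$.
\end{tabular}

\section{Prologue}

Residues of zeta functions do not see small operators. To compute them one may therefore replace a complicated representation by a simpler one which is asymptotically equal to it. Connes did this for $SU_q(2)$ by means of a `symbol map' \cite{Con04} (cf.~also \cite{vSDL}). D'Andrea found an analogue for the spheres $S^{2\ell+1}_q$: on the Peter--Weyl component with labels $(n,h)$, the generators agree with explicit weighted shifts up to an error $O(q^h)$ \cite[Theorem 5.3]{DA}. This gave him the noncommutative integral, but not the dimension spectrum. A similar limitation confined the computation for $S^4_q$ to the half plane $\mathrm{Re}\,s>2$, both in \cite[Chapter 4]{DA} and in \cite{DDL}.

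Pal and Sundar then computed the dimension spectrum of the odd-dimensional spheres \cite{PS}. All these works use explicit Clebsch--Gordan coefficients, and to our knowledge no such approximation has been available for a general $G_q$. Chakraborty and Pal proved an approximate equivalence for $SU_q(2)$ and discussed the obstacles in higher rank \cite[Section 5]{CP22}. The same problem motivates the study of crystal limits in \cite{GP}. The closest work in higher rank is that of Bhattacharjee, Giselsson and Neshveyev \cite{BGN}. They describe the modules $V_{n\kappa}$ modulo compact operators, assuming a conjecture on highest weight vectors. They verify this conjecture for $SU(N)$ when $\kappa$ is regular or a multiple of $\omega_1$.

We use no explicit coefficients and put no restriction on the type or the rank of $G$. Our results are the following.
\begin{itemize}
\item For each proper Levi subgroup $L$, the left regular representation of $G_q$ is approximated by that of $L_q$, placed between two Soibelman representations (Theorem \ref{thm:main}). The error is exponentially small, uniformly up to the walls of the Weyl chamber. The estimate of \cite{DA} corresponds to one choice of $G$, of $L$ and of a family of weights. The maximal Levi subgroups together describe the representation up to smoothing operators.
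\item For elliptic Dirac operators on $G_q$ which are functions of the highest weight, the dimension spectrum is simple and consists of integers (Theorem \ref{thm:dim}).
\item The isospectral triple on $S^4_q$ has dimension spectrum $\{1,2,3,4\}$ (Theorem \ref{thm:S4}).
\end{itemize}
Along the way we obtain, for $q\neq1$, the asymptotic properties conjectured in \cite{BGN} (Remark \ref{rem:BGN}). For general $G$ we locate the poles but do not list exactly which ones occur. The Dirac operator of Neshveyev and Tuset \cite{NT10} is not a function of the highest weight, and its dimension spectrum is not determined here.

Several ideas are borrowed. Lemma \ref{lem:hw} combines the equation of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR} with the formula for $R^*R$. Proposition \ref{prop:trace} is modelled on the difference equations of Etingof and Varchenko for traces of intertwiners \cite{EV}. The relation between the Soibelman representation and $U_q(\mathfrak n)$, which guides Section \ref{sec:proof}, is that of \cite{KOY}. Lemma \ref{lem:zeta} uses the usual Euler--Maclaurin argument for symbols (cf.~\cite{GSW}).

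The paper is arranged as follows. Section \ref{sec:U} contains the basic estimate on intertwiners, and Section \ref{sec:reg} describes the left regular representation. The main theorem is stated in Section \ref{sec:symb}. Sections \ref{sec:dim} and \ref{sec:S4} deal with zeta functions, on $G_q$ and on $S^4_q$ respectively. Section \ref{sec:proof} contains the proof of the main theorem.

\section{The symmetry Hopf algebra $U_q(\mathfrak g)$}\label{sec:U}

Let $G$ be a simply connected compact semisimple Lie group of rank $r$, with maximal torus $T$ and Weyl group $\WW$. The simple roots and fundamental weights are $\alpha_i$ and $\omega_i$, $i\in I$, and $\rho=\sum_i\omega_i$. Short roots have square length $2$, and $q_i:=q^{(\alpha_i,\alpha_i)/2}$. We write $\Lambda$ for the weight lattice, $\Lambda^+\simeq\N^r$ for the dominant weights $\la=\sum_i\la_i\omega_i$, and $\Gamma^+$ for the monoid generated by the simple roots.

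As in \cite{DA,NT10}, the algebra $U_q(\mathfrak g)$ has generators $E_i$, $F_i=E_i^*$ and $K_i^{\pm1}$, with
$$
\Delta K_i=K_i\ot K_i\;,\qquad \Delta E_i=E_i\ot K_i+K_i^{-1}\ot E_i\;.
$$
A \emph{module} is a finite-dimensional $*$-representation $V=\bigoplus_{\nu\in\Lambda}V[\nu]$, where $K_i$ acts on $V[\nu]$ as $q^{(\alpha_i,\nu)/2}$. The irreducible ones are the $V_\la$, $\la\in\Lambda^+$, with unit highest weight vectors $v_\la$.

We need the following properties of the $R$-matrix (\cite[Section 1]{NT10}, \cite[Theorem 8.3.9]{ChP}). First,
\begin{equation}\label{eq:R}
R\,\Delta(\cdot)=\Delta^{\mathrm{op}}(\cdot)\,R\;,\qquad R=q^{t}\sum\nolimits_{\gamma\in\Gamma^+}\Theta_\gamma\;,\qquad\Theta_0=1\;,
\end{equation}
where $q^t$ acts on $V[\nu]\ot V'[\nu']$ as $q^{(\nu,\nu')}$. The term $\Theta_\gamma$ raises the first weight by $\gamma$ and lowers the second by $\gamma$. It involves only generators with an index $j$ such that $\alpha_j$ occurs in $\gamma$, and $\Theta_{\alpha_i}$ is a non-zero multiple of $K_iE_i\ot F_iK_i^{-1}$. Second, with $c(\mu):=(\mu,\mu+2\rho)$, the operator $R^*R$ acts on the $\mu$-isotypic part of $V_\kappa\ot V_\la$ as $q^{c(\mu)-c(\kappa)-c(\la)}$.

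\begin{lemma}\label{lem:hw}
Let $x\in V_\kappa\ot V_\la$ be a highest weight vector of weight $\mu=\la+\nu$, and let $x_\gamma$ be its component in $V_\kappa[\nu+\gamma]\ot V_\la[\la-\gamma]$. Then
\begin{equation}\label{eq:hw}
\sum\nolimits_{\gamma\in\Gamma^+}q^{-2(\gamma,\mu+2\rho)}\|x_\gamma\|^2=q^{c(\nu)-c(\kappa)}\|x\|^2\;.
\end{equation}
In particular $\|x_\gamma\|=O(q^{(\gamma,\la)}\|x\|)$ for fixed $\kappa$.
\end{lemma}

\begin{proof}
For a vector $y$ of weight $\mu$, the conditions $\Delta(E_i)y=0$ and $\Delta^{\mathrm{op}}(E_i)y=0$ read
$$
(E_i\ot1)y_\gamma=-q^{\mp(\alpha_i,\mu+\alpha_i)/2}(1\ot E_i)y_{\gamma+\alpha_i}\qquad\text{for all }\gamma\;,
$$
with the upper and the lower sign respectively. A solution of either system, for all $i$, is determined by $y_0$. Indeed, if $\gamma$ is minimal with $y_\gamma\ne0$, then every $1\ot E_i$ kills $y_\gamma$, and so $\gamma=0$.

Since $(\alpha_i,\alpha_i)=(\alpha_i,2\rho)$, the vector $y:=\sum_\gamma q^{-(\gamma,\mu+2\rho)}x_\gamma$ solves the second system. By \eqref{eq:R} so does $Rx$, and $(Rx)_0=q^{(\nu,\la)}x_0$. Hence $Rx=q^{(\nu,\la)}y$. Taking norms, and using $c(\mu)-c(\la)=2(\nu,\la)+c(\nu)$, we get \eqref{eq:hw}. The last claim follows because $\nu$ and $\nu+\gamma$ are weights of $V_\kappa$ whenever $x_\gamma\neq0$.
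\end{proof}

Fix a proper subset $S\subset I$. Let $L\supset T$ be the corresponding Levi subgroup and $\Gamma_S$ the lattice spanned by the $\alpha_j$, $j\in S$. An \emph{$L$-module} is defined like a module: it keeps the full grading by $\Lambda$, but only the generators with $j\in S$ act. The irreducible ones are the $V^S_\la$ with $\la_j\geq0$ for $j\in S$. For $\la\in\Lambda^+$ we identify $V_\la^S$ with $\bigoplus_{\gamma\in\Gamma_S}V_\la[\la-\gamma]$, and call $Q_\la$ the projection of $V_\la$ onto it. Our small parameter is
$$
\eps_\la:=\max\nolimits_{i\notin S}\,q_i^{\la_i}\;.
$$

The space $\Hom_G(V\ot V_\la,V_\mu)$ is a Hilbert space in the operator norm. The \emph{Levi part} of an element $\Phi$ is
$$
\Phi^S:=Q_\mu\Phi|_{V\ot V_\la^S}\in\Hom_L(V\ot V_\la^S,V_\mu^S)\;.
$$
A \emph{complete system} for $V\ot V_\la$ is a list of intertwiners $\Phi_k:V\ot V_\la\to V_{\mu_k}$ which contains an orthonormal basis of each of these Hilbert spaces and nothing else. Then $\sum_k\Phi_k^*\Phi_k=1$, there are at most $\dim V$ terms, and each $\mu_k-\la$ is a weight of $V$. Complete systems for $L$ are defined in the same way.

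\begin{lemma}\label{lem:match}
Fix a module $V$.

\noindent{\rm(i)} For $\Phi\in\Hom_G(V\ot V_\la,V_\mu)$ we have
$$
Q_\mu\Phi=\Phi^S(1\ot Q_\la)+O(\eps_\la\|\Phi\|)\;,\qquad\|\Phi^S\|^2=(1+O(\eps_\la^2))\|\Phi\|^2\;.
$$
{\rm(ii)} Let $\eps_\la$ be small enough. For every complete system $(\varphi_k)$ for $V\ot V^S_\la$ there is a complete system $(\Phi_k)$ for $V\ot V_\la$, with the same weights $\mu_k$, such that $\Phi_k^S=\varphi_k+O(\eps_\la^2)$.
\end{lemma}

Two systems as in (ii) will be called \emph{matched}.

\begin{proof}
The map $Z:=(1\ot(1-Q_\la))\Phi^*|_{V_\mu^S}$ is an $L$-intertwiner defined on an irreducible $L$-module, so $\|Z\|=\|Zv_\mu\|$. With $x=\Phi^*v_\mu$ we have $Zv_\mu=\sum_{\gamma\notin\Gamma_S}x_\gamma$, and $q^{(\gamma,\la)}\leq\eps_\la$ for $\gamma\in\Gamma^+\smallsetminus\Gamma_S$. Lemma \ref{lem:hw}, applied to the irreducible summands of $V$, gives $Z=O(\eps_\la\|\Phi\|)$. This and the identity $\Phi^S(\Phi^S)^*+Z^*Z=\|\Phi\|^2$ prove (i).

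Multiplicities do not depend on $q$. For $q=1$ the multiplicity of $V_{\la+\nu}$ in $V\ot V_\la$ is the dimension of $\{\zeta\in V[\nu]:E_j^{\la_j+1}\zeta=0\text{ for all }j\in I\}$ \cite{PRV}. For $L$ one has the same formula with $j\in S$. When $\eps_\la$ is small, the conditions with $j\notin S$ are empty, and the highest weights occurring in $V\ot V_\la^S$ are dominant. By (i), the map $J:\Phi\mapsto\Phi^S$ is then a bijection with $J^*J=1+O(\eps_\la^2)$. Take for $\Phi_k$ the preimage of $\varphi_k$ under the unitary $J(J^*J)^{-1/2}$.
\end{proof}

\begin{rem}\label{rem:BGN}
Take $V=V_\kappa$, $\la=n\kappa$ and $S=\{j:\kappa_j=0\}$, so that $V^S_\la=\C v_\la$ and $\eps_\la\le q^n$. By Lemma \ref{lem:hw}, each unit highest weight vector of $V_\kappa\ot V_{n\kappa}$ lies within $O(q^n)$ of $V_\kappa\ot v_{n\kappa}$. Next let $\xi\perp v_\kappa$ be a unit vector. By Lemma \ref{lem:match}, $\sum_k\|Q_{\mu_k}\Phi_k(\xi\ot v_\la)\|^2=1+O(q^{2n})$, and the term with $\mu_k=(n+1)\kappa$ vanishes. So the projection of $\xi\ot v_{n\kappa}$ to $V_{(n+1)\kappa}$ is $O(q^n)$. These are the two properties conjectured in \cite{BGN}, where the parameter is our $q^{-1}$. That conjecture also includes $q=1$, which we do not treat.
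\end{rem}

\section{The left regular representation}\label{sec:reg}

The Hopf $*$-algebra $\A(G_q)$ is spanned by the functionals $C_{\xi,\eta}=\inner{\xi,\,\cdot\,\eta}$, with $\xi,\eta$ in some module, and $C_{\xi,\eta}C_{\xi',\eta'}=C_{\xi\ot\xi',\eta\ot\eta'}$. Given an orthonormal basis $(e_a)$ of a module $V$, with weights $\nu_a$, we write $C_{ab}:=C_{e_a,e_b}$. We recall the orthogonality relations (see e.g.~\cite{NT13}). The two matrices
\begin{equation}\label{eq:unit}
(C_{ab})_{a,b}\qquad\text{and}\qquad\big(q^{(\rho,\nu_a-\nu_b)}C_{ab}^*\big)_{a,b}
\end{equation}
are unitary. If $\varrho$ acts on $V[\nu]$ as $q^{2(\rho,\nu)}$, the Haar state $h$ satisfies, for vectors in $V_\la$,
\begin{equation}\label{eq:haar}
h(C_{\xi,\eta}^*C_{\xi',\eta'})=\frac{\inner{\xi',\varrho^{-1}\xi}\inner{\eta,\eta'}}{\dim_q\la}\;,\qquad
\dim_q\la=\prod_{\alpha>0}\frac{[(\la+\rho,\alpha)]}{[(\rho,\alpha)]}\;.
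\end{equation}

Identify $\overline\xi\ot\eta$ with $(\dim_q\la)^{1/2}C_{\varrho^{1/2}\xi,\eta}$. Then
$$
\HH:=L^2(G_q)=\bigoplus\nolimits_{\la\in\Lambda^+}\HH_\la\;,\qquad\HH_\la=\overline{V_\la}\ot V_\la\;,
$$
and we call $P_\la$ the projection onto $\HH_\la$. Inserting $\sum_k\Phi_k^*\Phi_k=1$ in a product of matrix coefficients, we find that the left regular representation $\pi$ is given by
\begin{equation}\label{eq:pi}
\pi(C_{ab})|_{\HH_\la}=q^{-(\rho,\nu_a)}\sum_k\Big(\frac{\dim_q\la}{\dim_q\mu_k}\Big)^{1/2}\;\overline{\Phi_k(e_a)}\ot\Phi_k(e_b)\;,
\end{equation}
for any complete system $(\Phi_k)$.

The left regular representation $\pi_L$ of $L_q$ acts on $L^2(L_q)=\bigoplus_\la\overline{V^S_\la}\ot V^S_\la$ by the same formula. One replaces $\Phi_k$ by $\varphi_k$, $\rho$ by the half sum $\rho_S$ of the positive roots of $L$, and $\dim_q$ by the product $\dim_q^S$ over these roots. We regard $\pi_L$ as a representation of $\A(G_q)$, through restriction. The remaining positive roots add up to $2(\rho-\rho_S)$, and each satisfies $q^{(\la,\alpha)}\le\eps_\la$. Therefore, for bounded $\mu-\la$, the ratios below are bounded and
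\begin{equation}\label{eq:ratio}
\frac{\dim_q\la}{\dim_q\mu}=q^{2(\rho-\rho_S,\,\mu-\la)}\,\frac{\dim^S_q\la}{\dim^S_q\mu}\,\big(1+O(\eps_\la^2)\big)\;.
\end{equation}

\section{The symbol map}\label{sec:symb}

For $i\in I$ consider the generators of the quantum disk on $\ell^2(\N)$,
$$
A\,|n\rangle=q_i^n\,|n\rangle\;,\qquad B\,|n\rangle=(1-q_i^{2n+2})^{1/2}\,|n+1\rangle\;,\qquad AB=q_iBA\;.
$$
Let $\sigma_i$ be the representation of $\A(G_q)$ which restricts to the $i$th copy of $SU_{q_i}(2)$ and then sends the fundamental matrix to
$\left(\begin{smallmatrix}B&A\\-q_iA&B^*\end{smallmatrix}\right)$,
the highest weight vector being listed first. For a reduced word $w=s_{i_1}\cdots s_{i_m}$, the \emph{Soibelman representation} on $\ell^2(\N)^{\ot m}$ is
$$
\sigma_w:=(\sigma_{i_1}\ot\dots\ot\sigma_{i_m})\Delta^{(m-1)}\;.
$$
Its vacuum vector is $\Omega:=|0\rangle^{\ot m}$.

Write the longest element of $\WW$ as $w_0=w_Sw$, with $w_S$ the longest element for $L$. Put $\sigma:=\sigma_w$ and call $\FF$ its Hilbert space. The formula
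$$
\check\sigma(C_{ab}):=q^{(\rho,\nu_b-\nu_a)}\,\overline{\sigma(C_{ba})}
$$
defines a unital homomorphism on $\A(G_q)$. By \eqref{eq:unit} it sends each matrix $(C_{ab})$ to a unitary one, so it is a $*$-representation on $\overline\FF$.

\begin{df}
The \emph{symbol map} associated with $S$ is the $*$-representation
$$
\hat\pi:=(\check\sigma\ot\pi_L\ot\sigma)\Delta^{(2)}\qquad\text{on}\qquad\hat\HH:=\overline\FF\ot L^2(L_q)\ot\FF\;.
$$
\end{df}

For $S=\emptyset$ the middle factor is $\ell^2(\Lambda)$, and every $\hat\pi(a)$ is a finite sum of tensor products of explicit weighted shifts.

To compare $\pi$ with $\hat\pi$, let $(f_k)$ be an orthonormal basis of $V_\la^S$ and define the contraction
$$
\iota_\la:V_\la\to V_\la^S\ot\FF\;,\qquad\iota_\la\eta:=\sum\nolimits_kf_k\ot\sigma(C_{f_k,\eta})\Omega\;.
$$

\begin{prop}\label{prop:low}
There is $c>0$ such that $\|\iota_\la\eta\|\geq c\|\eta\|$ for all $\la\in\Lambda^+$ and all $\eta\in V_\la$.
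\end{prop}

We can thus define isometries
$$
W_\la:=\iota_\la(\iota_\la^*\iota_\la)^{-1/2}\;,\qquad W:=\bigoplus\nolimits_\la\overline{W_\la}\ot W_\la:\HH\to\hat\HH\;.
$$
The isometry $W$ respects highest weights: it maps $\HH_\la$ into $\overline\FF\ot\overline{V_\la^S}\ot V^S_\la\ot\FF$.

\begin{thm}\label{thm:main}
Let $G$ be any simply connected compact semisimple Lie group, $0<q<1$, and $S$ any proper subset of $I$.

\noindent{\rm(i)} For a fixed module $V$, and matched complete systems $(\Phi_k)$ and $(\varphi_k)$,
$$
W_{\mu_k}\Phi_k(e_b)=\sum\nolimits_n\big(\varphi_k(e_n)\ot\sigma(C_{nb})\big)W_\la+O(\eps_\la)\;.
$$
{\rm(ii)} For every $a\in\A(G_q)$ there is a constant $C_a$ such that, for all $\la\in\Lambda^+$,
$$
\big\|\big(W\pi(a)-\hat\pi(a)W\big)P_\la\big\|\leq C_a\max\nolimits_{i\notin S}\,q_i^{\la_i}\;.
$$
The same bound therefore holds for $\big(\pi(a)-W^*\hat\pi(a)W\big)P_\la$.
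\end{thm}

Proposition \ref{prop:low} and Theorem \ref{thm:main} are proved in Section \ref{sec:proof}.

\begin{rem}
Let $W^{(i)}$ and $\hat\pi^{(i)}$ correspond to $S=I\smallsetminus\{i\}$. Let $\Pi_i$ be the sum of the $P_\la$ for which $i$ is the first index maximizing $\la_i$. On these blocks $\eps_\la\leq q^{(\la_1+\dots+\la_r)/r}$. Hence
$$
\pi(a)-\sum\nolimits_iW^{(i)*}\hat\pi^{(i)}(a)W^{(i)}\Pi_i
$$
is a smoothing operator for each of the Dirac operators of Section \ref{sec:dim}.
\end{rem}

\begin{rem}
Let $G=SU(\ell+1)$, $V=V_{\omega_1}$ and $S=\{2,\dots,\ell\}$, so that $w=s_1\cdots s_\ell$. The component $(n,h)$ of $L^2(S_q^{2\ell+1})$ is $V_\la$ with $\la=h\omega_1+n\omega_\ell$, and $\eps_\la=q^h$. By \cite[eq.~(5.2)]{DA}, the generators of the sphere act on it, up to $O(q^h)$, as the operators $\Phi(e_j)$, where $\Phi:V\ot V_\la\to V_{\la+\omega_1}$ is the Cartan coisometry. Here $\varphi(e_n)=0$ for $n\neq1$, and $\varphi(e_1)$ is the shift $h\mapsto h+1$. Part (i) then approximates $\Phi(e_j)$, up to $O(q^h)$, by this shift times
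$$
\sigma(C_{1j})=A^{\ot(j-1)}\ot B\ot1^{\ot(\ell-j)}\quad(j\le\ell)\;,\qquad\sigma(C_{1,\ell+1})=A^{\ot\ell}\;.
$$
These are the operators and the error of \cite[Theorem 5.3]{DA}. Our estimate is in operator norm, and $W_\la$ takes the place of the isometry defined there by Gelfand--Tsetlin tableaux.
\end{rem}

\section{The dimension spectrum and the noncommutative integral}\label{sec:dim}

\subsection{Traces of intertwiners}

Fix $i\in I$ and put $S=I\smallsetminus\{i\}$, $\omega=\omega_i$ and $\partial_if(\la):=f(\la+\omega)-f(\la)$. Let $\C_\omega$ be the one-dimensional $L$-module of weight $\omega$. Since $V^S_{\la+\omega}=V^S_\la\ot\C_\omega$, we may identify the spaces $\Hom_L(V\ot V^S_\la,V^S_{\la+\nu})$ for $\la$ and for $\la+\omega$.

\begin{df}
A family $\Phi_\la\in\Hom_G(V\ot V_\la,V_{\la+\nu})$, $\la\in\Lambda^+$, is \emph{$i$-tame of degree $\nu$} if it is bounded and $\Phi^S_{\la+\omega}-\Phi^S_\la=O(\eps_\la)$ for large $\la_i$. We set $V_\mu=0$ when $\mu$ is not dominant.
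\end{df}

By Lemma \ref{lem:match}(i) we have $(\Phi(1\ot\Psi))^S=\Phi^S(1\ot\Psi^S)+O(\eps_\la)$ for bounded families. So compositions of $i$-tame families are $i$-tame.

\begin{prop}\label{prop:trace}
Let $(\Phi_\la)$ be $i$-tame of degree $0$, let $\zeta\in V$, and let $n$ be the cardinality of the orbit $\WW\omega$. Then $t(\la):=\tr_{V_\la}\Phi_\la(\zeta)$ satisfies
$$
\partial_i^{\,n}t(\la)=O(q_i^{\la_i}\dim V_\la)\;.
$$
\end{prop}

\begin{proof}
Only the weight zero component of $\zeta$ contributes, so we assume $\wt\zeta=0$. Weyl's formula gives $\dim V_\mu=O(\dim V_\la)$ for bounded $\mu-\la$. As $t(\la)=O(\dim V_\la)$, we may also assume that $\eps_\la$ is small.

\emph{Step 1.} For a module $Y$, let $\hat R:V\ot Y\to Y\ot V$ be the intertwiner given by $R$ followed by the flip. Put
$$
\Phi^Y_\la:=(1\ot\Phi_\la)(\hat R\ot1):V\ot Y\ot V_\la\to Y\ot V_\la\;.
$$
For a weight vector $y$, the vector $R(\zeta\ot y)$ is $\zeta\ot y$ plus terms in which the weight in $Y$ is strictly lower. Hence $\tr\Phi_\la^Y(\zeta)=\dim Y\cdot t(\la)$. Choose matched complete systems $(\Psi_k)$ and $(\psi_k)$ for $Y\ot V_\la$ and $Y\ot V_\la^S$, and define
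$$
\Xi_\mu(Y,\la):=\sum\nolimits_{k:\,\mu_k=\mu}\Psi_k\Phi^Y_\la(1\ot\Psi_k^*)\in\Hom_G(V\ot V_\mu,V_\mu)\;.
$$
Then
\begin{equation}\label{eq:hecke}
\dim Y\cdot t(\la)=\sum\nolimits_\mu\tr\,\Xi_\mu(Y,\la)(\zeta)\;.
\end{equation}

\emph{Step 2.} Put $\varphi:=\Phi_\la^S$. By Lemma \ref{lem:match},
$$
\Xi_\mu(Y,\la)^S=\sum\nolimits_{k:\,\mu_k=\mu}\psi_k(1\ot\varphi)(\hat R\ot1)(1\ot\psi_k^*)+O(\eps_\la)\;.
$$
Both $\psi_k$ and $\psi_k^*$ involve only the weights of $Y$ in the coset $\mu-\la+\Gamma_S$. The terms $\Theta_\gamma$ with $\gamma\notin\Gamma_S$ therefore drop out, and $R$ may be replaced by $R^S:=q^t\sum_{\gamma\in\Gamma^+\cap\Gamma_S}\Theta_\gamma$. After this replacement the sum makes sense for any $L$-module $Z$ in place of $Y$. Call it $H_\mu(Z)$. It does not depend on the choice of the $\psi_k$. Since $R^S$ commutes with $L$-intertwiners acting on $Z$, it is additive in $Z$ and depends only on the isomorphism class of $Z$.

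Now replace $\la$ by $\la+m\omega$, with $0\leq m\leq n$. Tameness gives $\Phi^S_{\la+m\omega}=\varphi+O(\eps_\la)$, and $Y\ot V^S_{\la+m\omega}=(Y\ot\C_{m\omega})\ot V_\la^S$. Passing from $Y$ to $Y\ot\C_{m\omega}$ multiplies $R^S$ by the operator which acts on $V[\nu]$ as $q^{m(\omega,\nu)}$. This operator has no effect, because $\varphi$ vanishes on $V[\nu]\ot V_\la^S$ unless $\nu\in\Gamma_S$, and $(\omega,\Gamma_S)=0$. Thus
\begin{equation}\label{eq:H}
\Xi_\mu(Y,\la+m\omega)^S=H_\mu(Y\ot\C_{m\omega})+O(\eps_\la)\;.
\end{equation}

\emph{Step 3.} The polynomial $\prod_{\nu\in\WW\omega}(X-e^\nu)$ has coefficients in $\Z[\Lambda]^\WW$. It can therefore be written as $\sum_{m=0}^n(\operatorname{ch}Y_m^+-\operatorname{ch}Y_m^-)X^m$ for suitable modules $Y_m^\pm$. Evaluating the characters at the identity, and then setting $X=e^\omega$ in the original polynomial, we obtain
$$
\dim Y_m^+-\dim Y_m^-=(-1)^{n-m}\binom nm\;,\qquad
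\bigoplus\nolimits_mY_m^+\ot\C_{m\omega}\simeq\bigoplus\nolimits_mY_m^-\ot\C_{m\omega}\;,
$$
the latter as $L$-modules. Put
$$
\Xi_\mu:=\sum\nolimits_m\big\{\Xi_\mu(Y_m^+,\la+m\omega)-\Xi_\mu(Y_m^-,\la+m\omega)\big\}\;.
$$
The first relation and \eqref{eq:hecke} give $\partial_i^nt(\la)=\sum_\mu\tr\Xi_\mu(\zeta)$. The second relation and \eqref{eq:H} give $\Xi_\mu^S=O(\eps_\la)$, whence $\Xi_\mu=O(\eps_\la)$ by Lemma \ref{lem:match}(i). Only weights $\mu$ at bounded distance from $\la$ occur, and the claim follows.
\end{proof}

Each $\pi(a)$ is a finite sum of bounded homogeneous components $a^{(\nu)}:=\sum_\la P_{\la+\nu}\pi(a)P_\la$. Let $\B$ be the algebra generated by all of these.

\begin{prop}\label{prop:tau}
Let $b\in\B$, $\tau_b(\la):=\tr(P_\la bP_\la)$ and $N:=2|\WW|$. Then, for every $i\in I$,
$$
\partial_i^N\tau_b(\la)=O\big(q_i^{\la_i}(\dim V_\la)^2\big)\;.
$$
\end{prop}

\begin{proof}
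We may assume that $b$ is a product of homogeneous components of matrix coefficients, of total degree $0$. Fix $i$. Choose the complete systems for $L$ to be invariant under $\la\mapsto\la+\omega_i$. For large $\la_i$ use matched systems in \eqref{eq:pi}, and for the other $\la$ use arbitrary ones. Sorted by degree and padded with zeros, they form finitely many $i$-tame families.

In the product $b$, the ratios of quantum dimensions in \eqref{eq:pi} cancel. So $b|_{\HH_\la}$ is a fixed linear combination of operators $\overline{\Phi_\la(\zeta')}\ot\Phi_\la(\zeta)$, with $(\Phi_\la)$ $i$-tame of degree $0$. Hence $\tau_b$ is a linear combination of products $\overline{t'}\,t$ of functions as in Proposition \ref{prop:trace}. In the Leibniz expansion of $\partial_i^N(\overline{t'}\,t)$, one factor of each term carries at least $|\WW|$ differences, and the other is $O(\dim V_\la)$.
\end{proof}

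\subsection{Zeta functions}

A \emph{classical symbol} of order $k\in\Z$ is a smooth function on $\Lambda\ot\R=\R^r$ with an asymptotic expansion, differentiable term by term, in positively homogeneous functions of degrees $k,k-1,\dots$. Fix a classical symbol $d>0$ of order $1$ whose leading term is strictly positive away from the origin.

\begin{lemma}\label{lem:zeta}
Let $\tau:\N^r\to\C$ be polynomially bounded. Suppose that, for some $M$ and $N$, we have $\partial_i^N\tau(\la)=O(q^{\la_i}(1+|\la|)^M)$ for all $i$. If $f$ is a classical symbol of order $0$, then $\sum_\la\tau(\la)f(\la)d(\la)^{-s}$ extends meromorphically to $\C$, and its poles are simple and lie in $\Z$.
\end{lemma}

\begin{proof}
Extend $\tau$ by zero to $\Z^r$. Let $g:=\nabla_1^N\cdots\nabla_r^N\tau$, where the $\nabla_i$ are the backward differences. The function $g$ is supported in $\N^r$ and is $O(q^{\la_i}(1+|\la|)^{M'})$ for each $i$. Choosing $i$ with $\la_i$ maximal, we see that $g$ decays exponentially. Moreover $\tau$ is the convolution of $g$ with the restriction to $\N^r$ of the polynomial $p(\la)=\prod_i\binom{\la_i+N-1}{N-1}$. With $f_s:=fd^{-s}$, our series is thus
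$$
\sum\nolimits_{m\in\N^r}g(m)\sum\nolimits_{\la\in\N^r}p(\la)f_s(\la+m)\;.
$$

Apply Taylor's formula of order $K$ to $f_s(\la+m)$ in the variable $m$. Locally uniformly in $s$, the remainder is bounded by a power of $1+|m|$ times $(1+|\la|)^{-\mathrm{Re}\,s-K}$. Its contribution is therefore holomorphic for $\mathrm{Re}\,s>rN-K$. As $K$ is arbitrary, it remains to treat sums $\Sigma(u_s):=\sum_{\la\in\N^r}u_s(\la)$, where $u_s$ is a finite sum of terms of the form (polynomial in $s$)$\,\cdot\,$(classical symbol)$\,\cdot\,d^{-s}$.

This class is stable under derivatives, and each derivative lowers the order by one. Taylor's formula on unit cubes gives
$$
\int_{\R_+^r}u_s=\Sigma(u_s)+\sum\nolimits_{0<|\mathbf k|<K}c_{\mathbf k}\,\Sigma(\partial^{\mathbf k}u_s)+\text{remainder}\;,
$$
with constants $c_{\mathbf k}$, and the remainder is holomorphic on a right half plane which grows with $K$. By iteration, on any given right half plane $\Sigma(u_s)$ is a linear combination of integrals $\int_{\R_+^r}\partial^{\mathbf k}u_s$ plus a holomorphic function. Finally, expand the integrands into homogeneous terms and use polar coordinates on $|x|\geq1$. A term of degree $j-s$, $j\in\Z$, contributes an entire function divided by $s-j-r$.
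\end{proof}

Let $D(\cdot)$ be a Hermitian $m\times m$ matrix of classical symbols of order $1$, with $D(\la)^2=d(\la)^2$ for $\la\in\Lambda^+$. For example, $D(\la)$ may be Clifford multiplication by $\la+\rho$. On $\HH\ot\C^m$ put $D:=\bigoplus_\la P_\la\ot D(\la)$. This operator commutes with the left and right actions of $U_q(\mathfrak g)$.

As in \cite{CM}, let $\delta:=[|D|,\,\cdot\,]$, and let $\Psi^0$ be the algebra generated by all $\delta^k(\pi(a))$ and $\delta^k([D,\pi(a)])$. The dimension spectrum is the set of poles of the functions $\zeta_b(s)=\tr(b|D|^{-s})$, $b\in\Psi^0$.

\begin{thm}\label{thm:dim}
The datum $(\A(G_q),\HH\ot\C^m,D)$ is a regular spectral triple. Every $\zeta_b$ extends meromorphically to $\C$, with at most simple poles. The dimension spectrum is contained in $\{k\in\Z:k\leq\dim G\}$ and contains $\dim G$. There is a constant $C_D>0$ such that
\begin{equation}\label{eq:int}
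\mathrm{Res}_{s=\dim G}\,\tr(\pi(a)|D|^{-s})=C_D\int_Ta(t)\,\mathrm dt\qquad\text{for all }a\in\A(G_q)\;.
\end{equation}
\end{thm}

\begin{proof}
Let a matrix-valued symbol $f$ act on $\HH_\la\ot\C^m$ as $f(\la)$. Then $fa^{(\nu)}=a^{(\nu)}f(\cdot+\nu)$, and $f(\cdot+\nu)-f$ is a classical symbol of order one less than that of $f$. So the operators $bf$, with $b\in\B$ and $f$ of order $0$, span an algebra of bounded operators which is stable under $\delta$ and contains $\pi(a)$ and $[D,\pi(a)]$. This proves regularity, and shows that $\Psi^0$ lies in this algebra. Since
$$
\zeta_{bf}(s)=\sum\nolimits_\la\tau_b(\la)\,\tr f(\la)\,d(\la)^{-s}\;,
$$
the continuation follows from Proposition \ref{prop:tau} and Lemma \ref{lem:zeta}.

The function $(\dim V_\la)^2$ is a polynomial of degree $\dim G-r$, with leading part positive inside the Weyl chamber. Hence the series converge for $\mathrm{Re}\,s>\dim G$, and $\zeta_1$ has a pole at $\dim G$ with residue $C_D>0$.

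The left hand side of \eqref{eq:int} is a positive functional. It is a trace, because $[\pi(a),|D|^{-s}]P_\la=O(d(\la)^{-s-1})$. Every tracial state of $\A(G_q)$ factors through the restriction to $T$, since $T$ is the maximal Kac quotient (\cite{Sol}, \cite[Lemma 4.10]{Tom}). The functional is also invariant under translations by $T$, since these are implemented by unitaries commuting with $D$. It is therefore a multiple of the Haar integral of $T$.
\end{proof}

\section{An application: the quantum orthogonal $4$-sphere}\label{sec:S4}

We recall what we need from \cite[Chapter 4]{DA}. Here $G=Spin(5)$, and $\alpha_2$ is the long simple root. The generators $x_0,x_1,x_1^*,x_2,x_2^*$ of $\A(S_q^4)$ span a module $V\simeq V_{\omega_2}$, with unit highest weight vector $x_2$. The spinors form the Hilbert space $\HH_+\oplus\HH_-$, where
$$
\HH_\pm=\bigoplus\nolimits_{l\in\N+\frac12}V_l\;,\qquad V_l:=V_{\omega_1+(l-\frac12)\omega_2}\;,\qquad\dim V_l=\tfrac23(n^3-n)\;,\qquad n:=l+\tfrac32\;.
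$$
The Dirac operator is $D=|D|F$, where $|D|=n$ on $V_l$ and $F$ exchanges $\HH_+$ and $\HH_-$.

The algebra acts equivariantly on each of $\HH_\pm$. Every $x\in V$ is a sum of components $x^{(j)}$ mapping $V_l$ to $V_{l+j}$, with $j=0,\pm1$. The matrix entries of $[F,x]$ are $O(q^{2l})$, so this commutator is smoothing. On the highest weight vectors $v_l=|l,\frac12,l;\frac12\rangle_\pm$, the formulas of \cite[Theorem 4.11]{DA} give
\begin{equation}\label{eq:S4}
\inner{v_{l+1},x_2v_l}=\Big(\frac{1-q^{4l+2}}{1-q^{4l+8}}\Big)^{1/2}\;,\qquad\inner{v_l,x_0v_l}=O(q^{2l})\;.
\end{equation}

\begin{thm}\label{thm:S4}
The dimension spectrum of $(\A(S^4_q),\HH_+\oplus\HH_-,D)$ is $\{1,2,3,4\}$, and all poles are simple.
\end{thm}

\begin{proof}
Fix a chirality. By equivariance, $\Phi^j_l(x\ot v):=x^{(j)}v$ defines intertwiners $V\ot V_l\to V_{l+j}$, which are bounded uniformly in $l$. Take $i=2$ and $S=\{1\}$, so that $\eps_\la=q^{2l-1}$. The Levi part of $\Phi_l^j$ lies in a finite-dimensional space which is independent of $l$ for large $l$.

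As in the proof of Lemma \ref{lem:hw}, a highest weight vector for $L$ is determined by its component with $\gamma=0$. So this Levi part is determined by the functional $x\mapsto\inner{v_{l+j},xv_l}$ on the line $V[j\omega_2]$. For $j=1,0,-1$ this line is spanned by $x_2$, $x_0$, $x_2^*$ respectively. By \eqref{eq:S4} the three functionals converge at the rate $O(q^{2l})$. Thus the families $\Phi^j$, extended by zero to the other dominant weights, are $2$-tame.

Let $b$ be a polynomial in the $x^{(j)}$. The orbit $\WW\omega_2$ has four elements. By Proposition \ref{prop:trace}, the fourth difference of $l\mapsto\tr_{V_l}b$ is $O(l^3q^{2l})$ in each chirality. Hence the trace of $b$ on the eigenspace $|D|=n$ is $\sum_{k=0}^3c_kn^k+O(q^l)$, and
\begin{equation}\label{eq:zS4}
\zeta_b(s)=\sum\nolimits_{k=0}^3c_k\,\zeta(s-k)+\text{entire function}\;,
\end{equation}
where $\zeta$ is the Riemann zeta function.

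We have $\delta(x^{(j)})=jx^{(j)}$, and $F$ commutes with $x^{(j)}$ modulo smoothing operators. So every element of $\Psi^0$ has the form $b+b'F$ plus a smoothing operator, with $b$ and $b'$ as above. The term $b'F$ reverses chirality and has zeta function zero. The smoothing term has an entire zeta function. All poles are therefore simple and lie in $\{1,2,3,4\}$.

It remains to see that the four points occur. The operators $x^{(\pm1)}=\frac12(\delta^2(x)\pm\delta(x))$ belong to $\Psi^0$. Let $y_a:=e_a^{(1)}$ for an orthonormal basis $(e_a)$ of $V$. The map $\Phi^1_l$ is the Cartan coisometry times $\inner{v_{l+1},x_2v_l}$, so $\sum_ay_ay_a^*=1+O(q^{4l})$ on $V_{l+1}$. Put $b:=\sum_{a,a'}(y_ay_{a'})^*y_ay_{a'}\in\Psi^0$. By cyclicity, its trace on the eigenspace $|D|=n$ is
$$
2\dim V_{l+2}\,\big(1+O(q^{4l})\big)=\tfrac43(n^3+6n^2+11n+6)+O(q^l)\;.
$$
All four coefficients in \eqref{eq:zS4} are non-zero for this $b$.
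\end{proof}

In particular, this triple satisfies the hypothesis on the dimension spectrum in the local index theorem of \cite{CM}.

\section{On the behavior of the maps $\iota_\la$}\label{sec:proof}

We now prove Proposition \ref{prop:low} and Theorem \ref{thm:main}. We use three known facts. For a reduced word $w=s_{i_1}\cdots s_{i_m}$, put $\beta_k:=s_{i_m}\cdots s_{i_{k+1}}\alpha_{i_k}$.
\begin{itemize}
\item[(S1)] Up to unitary equivalence, $\sigma_w$ does not depend on the reduced word (\cite{KS}, \cite[Section 2]{NT12}).
\item[(S2)] Let $\xi\in V_\kappa$ be a unit weight vector. If $\wt\xi\notin w\kappa+\Gamma^+$, then $\sigma_w(C_{\xi,v_\kappa})=0$. If $\wt\xi=w\kappa$, this operator is diagonal, and its eigenvalue on $|n_1,\dots,n_m\rangle$ is a fixed phase times $q^{(\kappa,\sum_k(n_k+1)\beta_k)}$ (\cite[Lemma 2.3]{NT12}, \cite[Section 4.2]{RY}).
\item[(S3)] There is a positive trace class operator $\mathsf p$ such that $h(a)=\int_T\tr\big(\mathsf p\,(\sigma_{w_0}\ot\chi_t)\Delta(a)\big)\mathrm dt$, where $\chi_t$ is evaluation at $t$ \cite[Theorem 5.2]{RY}. That theorem is stated for simple $G$, and the semisimple case follows by taking tensor products.
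\end{itemize}

\subsection{The lower bound}

We first take $S=\emptyset$, so that $\sigma=\sigma_{w_0}$. Then $\iota_\la\eta=z_\eta\Omega$, where $z_\eta:=\sigma(C_{v_\la,\eta})$ for $\eta\in V_\la$.

Give $|n_1,\dots,n_m\rangle$ the degree $\sum_kn_k\beta_k$. The subspace $\FF[\gamma]$ of degree $\gamma$ is finite-dimensional, and $\FF[0]=\C\Omega$. Let $\FF_{\mathrm{fin}}$ be the algebraic sum of these subspaces. If $\xi$ is a unit lowest weight vector of $V_\kappa$, then by (S2) the operator $b_\kappa:=\sigma(C_{\xi,v_\kappa})$ acts on $\FF[\gamma]$ as a scalar of modulus $q^{(\kappa,\gamma+2\rho)}$. In particular, the equivalences in (S1) preserve the grading.

For weight vectors $\xi$ and $\eta$, the operator $\sigma_i(C_{\xi,\eta})$ either vanishes or shifts the basis by the integer $n$ with $\wt\eta=s_i\wt\xi+n\alpha_i$. One reads this off from the fundamental matrix. By iteration, $\sigma(C_{\xi,\eta})$ has degree $\wt\eta-w_0\wt\xi$. So $\iota_\la$ maps distinct weight spaces to orthogonal subspaces.

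For each $i$, choose a reduced word for $w_0$ beginning with $s_i$. By (S1) it gives a factorization $\FF=\ell^2(\N)\ot\FF_i$, with $\sigma=(\sigma_i\ot\sigma_{s_iw_0})\Delta$. Define on $\FF_{\mathrm{fin}}$ the operator
$$
X_i:=BA^{-1}\ot1\;.
$$
It is homogeneous, and its degree is a simple root.

\begin{lemma}\label{lem:cyc}
The vectors $X_{i_1}\cdots X_{i_k}\Omega$, $k\geq0$, span $\FF_{\mathrm{fin}}$.
\end{lemma}

\begin{proof}
By induction on the degree, it suffices to show the following: if a non-zero $f\in\FF[\gamma]$ is orthogonal to the range of every $X_i$, then $\gamma=0$. Such an $f$ lies in $|0\rangle\ot\FF_i$ for all $i$.

Fix $i$ and let $\kappa=-w_0\omega_i$. Let $\xi_0\in V_\kappa$ be a unit lowest weight vector and $\xi_1:=E_i\xi_0$. These two vectors span a fundamental module for the $i$th copy of $SU_{q_i}(2)$, and $\wt\xi_1=s_iw_0\kappa$. By (S2) we have $\sigma_{s_iw_0}(C_{\xi_0,v_\kappa})=0$. Hence
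$$
y_i:=\sigma(C_{\xi_1,v_\kappa})=B\ot\sigma_{s_iw_0}(C_{\xi_1,v_\kappa})\;,\qquad\text{and so}\qquad y_i^*f=0\;.
$$

Now let $\kappa'\in\Lambda^+$ be arbitrary, and write $u_\xi:=\sigma(C_{\xi,v_{\kappa'}})$ for a weight vector $\xi\in V_{\kappa'}$. By \eqref{eq:R},
$$
R(v_\kappa\ot v_{\kappa'})=q^{(\kappa,\kappa')}v_\kappa\ot v_{\kappa'}\;,\qquad R^*(\xi_1\ot\xi)=c_1\,\xi_1\ot\xi+c_2\,\xi_0\ot E_i\xi\;,
$$
with real $c_1,c_2$ and $c_2\neq0$. Taking the matrix element of $R\Delta(\cdot)=\Delta^{\mathrm{op}}(\cdot)R$ between $\xi_1\ot\xi$ and $v_\kappa\ot v_{\kappa'}$, we get
$$
c_1\,y_iu_\xi+c_2\,b_\kappa u_{E_i\xi}=q^{(\kappa,\kappa')}u_\xi y_i\;.
$$
Apply the adjoint of this relation to $f$. Since $y_i^*f=0$ and $b_\kappa^*f$ is a non-zero multiple of $f$, we see that $u_\xi^*f\in\C f$ implies $u_{E_i\xi}^*f=0$.

For the lowest weight vector $\xi$ we have $u_\xi=b_{\kappa'}$, so $u_\xi^*f\in\C f$. By induction, $u_\xi^*f=0$ for all $\xi$ of any other weight. The unitarity of the second matrix in \eqref{eq:unit} gives $\sum_aq^{2(\rho,\nu_a-\kappa')}u_{e_a}u_{e_a}^*=1$. Taking the expectation in $f$, we find
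$$
\|f\|^2=q^{-4(\rho,\kappa')}\|b_{\kappa'}^*f\|^2=q^{2(\kappa',\gamma)}\|f\|^2\;.
$$
As $\kappa'$ is arbitrary, $\gamma=0$.
\end{proof}

\begin{lemma}\label{lem:har}
For each $f\in\FF_{\mathrm{fin}}$ there is a constant $C_f$ such that $\|z_\eta f\|\leq C_f\|z_\eta\Omega\|$ for all $\la\in\Lambda^+$ and all $\eta\in V_\la$.
\end{lemma}

\begin{proof}
The vectors with this property form a subspace containing $\Omega$. By Lemma \ref{lem:cyc} it is enough to show that this subspace is stable under each $X_i$.

The vector $v_\la$ generates a module of dimension $\la_i+1$ for the $i$th copy of $SU_{q_i}(2)$. Its matrix coefficients $C_{v_\la,\,\cdot}$ are sent by $\sigma_i$ to linear combinations of the operators $B^{\la_i-k}A^k$. So, in the $i$th factorization,
$$
z_\eta=\sum\nolimits_{k=0}^{\la_i}B^{\la_i-k}A^k\ot Z_k
$$
for suitable operators $Z_k$. From $AB=q_iBA$ we obtain $z_\eta X_i=q_i^{\la_i}X_iz_\eta$.

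Suppose that $f$ involves only vectors $|n\rangle$ with $n\leq M$ in the first factor. Then $z_\eta f$ involves only those with $n\leq M+\la_i$, and on these $X_i$ has norm at most $q_i^{-M-\la_i}$. Therefore $\|z_\eta X_if\|\leq q_i^{-M}\|z_\eta f\|$, with a constant independent of $\la$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $S=\emptyset$ and suppose that the claim fails. Since weight spaces have orthogonal images, there is a sequence of unit weight vectors $\eta_n\in V_{\la^{(n)}}$ with $z_{\eta_n}\Omega\to0$. We have $\|z_{\eta_n}\|\leq1$, so Lemma \ref{lem:har} shows that $z_{\eta_n}\to0$ strongly. Hence $\tr(\mathsf p\,z_{\eta_n}^*z_{\eta_n})\to0$. But for every unit weight vector $\eta\in V_\la$, (S3) and \eqref{eq:haar} give
$$
\tr(\mathsf p\,z_\eta^*z_\eta)=h(C_{v_\la,\eta}^*C_{v_\la,\eta})=\frac{q^{-2(\rho,\la)}}{\dim_q\la}\geq\prod_{\alpha>0}\big(1-q^{2(\rho,\alpha)}\big)>0\;.
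$$
This is a contradiction.

For general $S$, concatenate reduced words for $w_S$ and $w$. The operator $\sigma_{w_S}(C_{v_\la,\xi})$ vanishes for $\xi\perp V_\la^S$, so
$$
z_\eta\Omega=\sum\nolimits_k\sigma_{w_S}(C_{v_\la,f_k})\Omega\ot\sigma_w(C_{f_k,\eta})\Omega\;.
$$
This is the image of $\iota_\la\eta$ under the contraction $\xi\mapsto\sigma_{w_S}(C_{v_\la,\xi})\Omega$, applied to the first factor. Thus $\|\iota_\la\eta\|\geq\|z_\eta\Omega\|\geq c\|\eta\|$.
\end{proof}

\subsection{Proof of the main theorem}

Let $S$ be arbitrary again. For a module $V$, let $U^V$ be the unitary on $V\ot\FF$ with matrix entries $\sigma(C_{ab})$. These unitaries commute with intertwiners and satisfy $U^{V\ot V'}=U^V_{13}U^{V'}_{23}$. Moreover $\iota_\la\eta=(Q_\la\ot1)U^{V_\la}(\eta\ot\Omega)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For $x\in V\ot V_\la$ we have
$$
\iota_{\mu_k}\Phi_kx=(Q_{\mu_k}\Phi_k\ot1)\,U^V_{13}U^{V_\la}_{23}(x\ot\Omega)\;.
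$$
By Lemma \ref{lem:match}, $Q_{\mu_k}\Phi_k=\varphi_k(1\ot Q_\la)+O(\eps_\la)$, and $1\ot Q_\la\ot1$ commutes with $U^V_{13}$. Hence
$$
\iota_{\mu_k}\Phi_k=(\varphi_k\ot1)\,U^V_{13}\,(1\ot\iota_\la)+O(\eps_\la)\;.
$$
Collect these relations into one, using the two unitaries
$$
\mathbf U:=(\Phi_k)_k:V\ot V_\la\to\bigoplus\nolimits_kV_{\mu_k}\;,\qquad
\mathbf U':=\big((\varphi_k\ot1)U^V_{13}\big)_k:V\ot V^S_\la\ot\FF\to\bigoplus\nolimits_kV^S_{\mu_k}\ot\FF\;.
$$
The operators $Y:=(\bigoplus_k\iota_{\mu_k})\mathbf U$ and $Y':=\mathbf U'(1\ot\iota_\la)$ then differ by $O(\eps_\la)$.

By Proposition \ref{prop:low}, both belong to the set of operators with $c^2\leq Y^*Y\leq1$. On this set the map $Y\mapsto Y(Y^*Y)^{-1/2}$ is Lipschitz, with a constant depending only on $c$. To see this, expand $(Y^*Y)^{-1/2}$ in powers of $1-Y^*Y$, which has norm at most $1-c^2$. The map sends $Y$ to $(\bigoplus_kW_{\mu_k})\mathbf U$ and $Y'$ to $\mathbf U'(1\ot W_\la)$. Restricting to $e_b\ot V_\la$ and taking the $k$th component, we obtain (i).
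\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By linearity it is enough to consider a matrix coefficient $C_{ab}$. The operators involved are bounded, so we may assume that $\eps_\la$ is small and use matched systems. Apply (i) to both tensor factors in \eqref{eq:pi}. Up to $O(\eps_\la)$, the operator $W\pi(C_{ab})P_\la$ equals
$$
\sum_{k,m,n}q^{-(\rho,\nu_a)}\Big(\frac{\dim_q\la}{\dim_q\mu_k}\Big)^{1/2}\Big\{\overline{\sigma(C_{ma})}\ot\overline{\varphi_k(e_m)}\ot\varphi_k(e_n)\ot\sigma(C_{nb})\Big\}WP_\la\;.
$$
If $\varphi_k(e_m)\neq0$, then $\nu_m\in\mu_k-\la+\Gamma_S$. Since $\rho-\rho_S$ is orthogonal to $\Gamma_S$, equation \eqref{eq:ratio} shows that the scalar coefficient of such a term is
$$
q^{(\rho,\nu_m-\nu_a)}\cdot q^{-(\rho_S,\nu_m)}\Big(\frac{\dim^S_q\la}{\dim^S_q\mu_k}\Big)^{1/2}+O(\eps_\la^2)\;.
$$
The first factor turns $\overline{\sigma(C_{ma})}$ into $\check\sigma(C_{am})$. By the analogue of \eqref{eq:pi} for $L_q$, the remaining factors and the sum over $k$ produce $\pi_L(C_{mn})$. We arrive at
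$$
W\pi(C_{ab})P_\la=\sum\nolimits_{m,n}\big\{\check\sigma(C_{am})\ot\pi_L(C_{mn})\ot\sigma(C_{nb})\big\}WP_\la+O(\eps_\la)\;,
$$
and the sum on the right is $\hat\pi(C_{ab})WP_\la$.
\end{proof}

\end{document}
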